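\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\begin{document}

\begin{center}
{\textbf{{\Large A short derivation of Kunyansky's inversion formula for the
spherical mean Radon transform}}}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of Kunyansky's filtration-backprojection formula,
which recovers a function in a ball in $\R^n$, $n\ge2$, from its integrals over
spheres centered on the boundary. The geometry enters through one identity,
which follows from a reflection and uniqueness for the Dirichlet problem. The
proof uses no series expansions and does not distinguish even from odd
dimensions. It also shows that the backprojected vector field is the gradient
of the Newtonian potential of the unknown function. Hence, for $C^1$ functions,
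the formula holds at every point.
\end{abstract}

\section*{Introduction}

In thermo- and photo-acoustic tomography with constant sound speed, each
detector supplies the integrals of the initial pressure over all spheres
centered at that detector. To form an image one has to invert this spherical
mean Radon transform; see the survey \cite{KK}.

For detectors on a sphere, closed-form inversions were found by Finch, Patch and
Rakesh \cite{FPR} in odd dimensions, and by Finch, Haltmeier and Rakesh
\cite{FHR} in even ones. Xu and Wang \cite{XW} gave another formula in 3-D.
Kunyansky \cite{Kun} extended it to all $n\ge2$, and Nguyen \cite{Ng} later
placed it in a larger family. The proof in \cite{Kun} combines Green's
representation with the symmetry of a certain boundary integral. That symmetry
is proved by evaluating single layer potentials of spherical harmonics and then
computing all coefficients of a double expansion. Addition theorems for Bessel
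functions can supply the same expansion; see Salman \cite{Sal} for the planar
case and an elliptic analogue. Natterer \cite{Nat} (in 3-D) and Haltmeier
\cite{Hal} (in all dimensions) work with the wave equation instead. Their method
also covers ellipsoids. It requires separate computations with singular kernels
for even and odd $n$, followed by the evaluation of a remainder that involves
the Radon transform of the domain.

The proof presented here needs neither the expansions nor the wave kernels. Its
idea is that two points at the same distance from the center of a ball are
exchanged by a reflection of the ball. An antisymmetric, orthogonally invariant
function of two points therefore vanishes at such pairs. If it also solves the
Helmholtz equation, uniqueness for the Dirichlet problem makes it vanish at all
pairs.

Several ingredients are borrowed. The treatment of one frequency at a time, and
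the Fourier synthesis at the end, follow \cite{Kun}. Integrating a product of
two kernels over the domain, and differentiating in both points at once, is done
in the time domain in \cite{Hal}. Recovering a function through its Newtonian
potential is familiar from \cite{FHR,Hal2}. The reflection is Gelfand's
classical trick for invariant kernels on a sphere, and the commutator of
$\Delta$ with $x\cdot\nabla$ is the one behind Rellich's identity. What appears
to be new is identity (\ref{key}) below, together with its proof.

Section~\ref{formulation} fixes the setting, and Section~\ref{derivation}
derives the formula from (\ref{key}), which is proved in the Appendix.
Section~\ref{particular}, on which the general proof does not depend, treats two
and three dimensions. The series solution for other surfaces given in \cite{Kun}
is an independent result and is not discussed.

\section{Formulation of the problem\label{formulation}}

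Let $n\ge2$, let $B=\{x\in\R^n:|x|<R\}$, and let $f\in C^1_0(\R^n)$ have its
support in the closure of $B$. The data are the projections
\[
g(z,r)=r^{n-1}\int_{\Sph}f(z+r\theta)\,ds(\theta),
\qquad z\in\partial B,\quad 0\le r\le 2R,
\]
where $ds$ always denotes the ordinary surface measure. We want to express $f$
in $B$ through $g$.

We write $\nn(z)=-z/R$ for the \emph{interior} unit normal to $\partial B$. This
is the orientation for which the signs in the arXiv version of \cite{Kun} hold;
with the exterior normal the inversion formula changes sign. The Fourier
transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.

\section{Derivation\label{derivation}}

As in \cite{Kun}, normalize the Bessel and Neumann functions by
\[
J(t)=\frac{J_{n/2-1}(t)}{t^{n/2-1}},\qquad
N(t)=\frac{N_{n/2-1}(t)}{t^{n/2-1}},
\]
and for $\lambda>0$ put
\[
u(x)=J(\lambda|x|),\qquad v(x)=c(\lambda,n)N(\lambda|x|),\qquad
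c(\lambda,n)=\frac{\lambda^{n-2}}{4(2\pi)^{n/2-1}}.
\]
We need only the following textbook facts \cite{McL,SW,Wat}. The function $u$ is
a superposition of plane waves, and $v$ is a fundamental solution of the
Helmholtz equation:
\begin{equation}
u(x)=\frac1{(2\pi)^{n/2}}\int_{\Sph}e^{i\lambda x\cdot\theta}ds(\theta),
\qquad(\Delta+\lambda^2)u=0,\qquad(\Delta+\lambda^2)v=\delta. \label{facts}
\end{equation}
In addition, we have the crude bounds
\begin{equation}
|J(t)|\le C,\qquad |N(t)|\le C(1+t^{1-n}),\qquad t>0. \label{bounds}
\end{equation}

Consider the kernel
\[
k(x,y,z)=v(y-z)\,u(x-z)-u(y-z)\,v(x-z).
\]
We show in the Appendix that its integral over the ball is
\begin{equation}
\int_B k(x,y,z)\,dz=-\frac1{2\lambda^2}\,(x+y)\cdot(\nabla u)(y-x),
\qquad x,y\in B. \label{key}
\end{equation}
Translate both $x$ and $y$ by a small vector $a$. The right side of (\ref{key})
changes by $-\lambda^{-2}a\cdot(\nabla u)(y-x)$. The left side becomes the
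integral of $k(x,y,\cdot)$ over $B-a$, and this integrand is smooth near
$\partial B$. Taking the gradient in $a$ at $a=0$ gives
\begin{equation}
\int_{\partial B}\nn(z)\,k(x,y,z)\,ds(z)=-\frac1{\lambda^2}(\nabla u)(y-x).
\label{bdry}
\end{equation}

The integral of $k$ against $f(x)$ is known from the projections. Indeed, in
polar coordinates centered at $z\in\partial B$,
\begin{align*}
G_J(z,\lambda)&:=\int_Bf(x)J(\lambda|x-z|)\,dx=\int_0^{2R}J(\lambda r)g(z,r)\,dr,\\
G_N(z,\lambda)&:=\int_Bf(x)N(\lambda|x-z|)\,dx=\int_0^{2R}N(\lambda r)g(z,r)\,dr.
\end{align*}
Thus $\int_Bk(x,y,z)f(x)\,dx=c(\lambda,n)F(z,|y-z|,\lambda)$, where
\[
F(z,t,\lambda)=N(\lambda t)\,G_J(z,\lambda)-J(\lambda t)\,G_N(z,\lambda).
\]
By (\ref{bounds}), these integrals converge absolutely, and
\begin{equation}
|F(z,|y-z|,\lambda)|\le C(1+\lambda^{1-n}) \label{Fbound}
\end{equation}
uniformly for $z\in\partial B$ and $y$ in a compact subset of $B$. The same
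bounds justify the next two uses of Fubini's theorem.

Integrate (\ref{bdry}) against $f(x)$, using the plane wave formula in
(\ref{facts}) on the right:
\[
c(\lambda,n)\int_{\partial B}\nn(z)F(z,|y-z|,\lambda)\,ds(z)
=\frac1{(2\pi)^{n/2}}\int_{\Sph}\frac{-i\theta}{\lambda}\,
\hat f(\lambda\theta)e^{i\lambda y\cdot\theta}ds(\theta).
\]
Now multiply by $(2\pi)^{-n/2}\lambda^{n-1}$ and integrate over
$0<\lambda<\Lambda$. With the notation
$h_\Lambda(z,t)=\int_0^\Lambda F(z,t,\lambda)\lambda^{2n-3}d\lambda$, we get
\begin{equation}
\frac1{4(2\pi)^{n-1}}\int_{\partial B}\nn(z)h_\Lambda(z,|y-z|)\,ds(z)
=\frac1{(2\pi)^n}\int_{|\xi|<\Lambda}\frac{-i\xi}{|\xi|^2}\,
\hat f(\xi)e^{iy\cdot\xi}d\xi. \label{trunc}
\end{equation}
The divergence of the right side is the Fourier inversion integral for $f$, cut
off at $|\xi|=\Lambda$. So (\ref{trunc}) already recovers $f$.

It remains to check that the limit $\Lambda\to\infty$ may be taken first, before
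the backprojection and the divergence. The factor $-i\xi/|\xi|^2$ is the Fourier
transform of the locally integrable field $\nabla E(x)=x/(|\Sph|\,|x|^n)$, where
$E$ is the Newtonian kernel, $\Delta E=\delta$. By Plancherel's theorem, the
right side of (\ref{trunc}) differs from
\[
V=(\nabla E)*f
\]
by at most $\|f\|_{2}/\Lambda$ in $L^2$. Since $f\in C_0^1$, the field $V$ is of
class $C^1$, and $\dv V=f$ everywhere. On the left side, $F(z,|y-z|,\lambda)$
solves the Helmholtz equation in $y\in B$. Hence, for every
$\varphi\in C_0^\infty(B)$,
\begin{equation}
\int_BF\varphi\,dy=(-\lambda^{-2})^{n}\int_BF\,\Delta^n\varphi\,dy
=O(\lambda^{-2n}),\qquad\lambda\to\infty, \label{parts}
\end{equation}
uniformly in $z$, by (\ref{Fbound}). Therefore $h_\Lambda(z,|y-z|)$ converges as
a distribution in $y$, uniformly in $z$, and its limit $h(z,|y-z|)$ may be
placed under the integral over $\partial B$. We have proved Kunyansky's formula:

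\medskip
\noindent\emph{Let $n\ge2$, let $f\in C^1_0(\R^n)$ be supported in the closure of
$B$, and let}
\begin{multline}
h(z,t)=\int_0^\infty\bigg[N(\lambda t)\int_0^{2R}J(\lambda r)g(z,r)\,dr\\
-J(\lambda t)\int_0^{2R}N(\lambda r)g(z,r)\,dr\bigg]\lambda^{2n-3}d\lambda,
\label{filter}
\end{multline}
\emph{where the integral converges in the sense just described. Then the
backprojection of $h$ is the $C^1$ vector field $4(2\pi)^{n-1}(\nabla E)*f$, and
at every point $y\in B$}
\begin{equation}
f(y)=\frac1{4(2\pi)^{n-1}}\dv\int_{\partial B}\nn(z)\,h(z,|y-z|)\,ds(z).
\label{main}
\end{equation}

Distributions are needed only when $f$ has few derivatives compared with the
dimension: for odd $n$ the filter differentiates the data $n-2$ times (see
\cite{Hal}). If $f\in C_0^\infty(B)$, the integration by parts used in
(\ref{parts}), with $f$ in the role of $\varphi$, shows that $G_J$ and $G_N$
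decay faster than any power of $\lambda$. Then (\ref{filter}) converges
absolutely.

\section{Particular cases\label{particular}}

In the two dimensions used in imaging, $h$ is a continuous function on
$\partial B\times(0,\infty)$ for every $f$ as in Section~\ref{formulation}. The
backprojection in (\ref{main}) is then an ordinary integral. To verify this we
may assume that $f$ is real.

\subsection{2-D case}

Here $J+iN=H_0^{(1)}$, and the constant in (\ref{main}) is $1/(8\pi)$. The
function $m(r)=g(z,r)/r$ vanishes at $0$ and at $2R$, and its derivative is
bounded uniformly in $z$. For all $t>0$ one has \cite{Wat}
\begin{gather*}
\big(tH_1^{(1)}(t)\big)'=tH_0^{(1)}(t),\qquad |H_0^{(1)}(t)|\le Ct^{-1/2},\\
H_1^{(1)}(t)=\sqrt{2/(\pi t)}\,e^{i(t-3\pi/4)}+O(t^{-3/2}).
\end{gather*}
One integration by parts gives
\begin{align*}
|G_J+iG_N|&=\frac1\lambda\left|\int_0^{2R}H_1^{(1)}(\lambda r)\,r\,m'(r)\,dr\right|\\
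&\le C\lambda^{-3/2}\left|\int_0^{2R}e^{i\lambda r}\sqrt r\,m'(r)\,dr\right|
+C\lambda^{-5/2}.
\end{align*}
Since $|F|\le|H_0^{(1)}(\lambda t)|\,|G_J+iG_N|$, the Cauchy--Schwarz inequality
and Plancherel's theorem yield
$\int_\Lambda^\infty|F|\,\lambda\,d\lambda\le C(t\Lambda)^{-1/2}$ for
$\Lambda\ge1$. So (\ref{filter}) converges absolutely, uniformly in $z$ and
locally uniformly in $t>0$.

\subsection{3-D case}

Here $J(t)=\sqrt{2/\pi}\,t^{-1}\sin t$ and $N(t)=-\sqrt{2/\pi}\,t^{-1}\cos t$.
The function $m(r)=g(z,r)/r$, extended by zero outside $(0,2R)$, belongs to
$C_0^1(\R)$, and
\begin{align*}
h_\Lambda(z,t)&=\frac2{\pi t}\int_0^\Lambda\!\int_\R
\lambda\sin\big(\lambda(t-r)\big)\,m(r)\,dr\,d\lambda\\
&=-\frac2{\pi t}\int_0^\Lambda\!\int_\R
\cos\big(\lambda(t-r)\big)\,m'(r)\,dr\,d\lambda.
\end{align*}
By Fourier inversion this tends to $-2m'(t)/t$ in
$L^2_{\mathrm{loc}}(0,\infty)$. Hence (\ref{main}) becomes
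\[
f(y)=-\frac1{8\pi^2}\dv\int_{\partial B}\nn(z)
\left(\frac1t\frac{\partial}{\partial t}\frac{g(z,t)}{t}\right)\bigg|_{t=|y-z|}ds(z),
\]
which is the formula of Xu and Wang \cite{XW} in the form given in \cite{Kun}.

\section*{Appendix}

We prove (\ref{key}). For $x,y\in B$ let
\[
D(x,y)=\int_Bk(x,y,z)\,dz+\frac1{2\lambda^2}\,(x+y)\cdot(\nabla u)(y-x).
\]
By (\ref{bounds}), $D$ is continuous in $y$ and in $\lambda>0$. We must show that
$D=0$.

\emph{First, $D$ solves the Helmholtz equation in $y\in B$.} By (\ref{facts}),
\begin{align*}
(\Delta_y+\lambda^2)\int_Bk(x,y,z)\,dz
&=\int_B\delta(y-z)\,u(x-z)\,dz=u(y-x),\\
(\Delta_y+\lambda^2)\big[(x+y)\cdot(\nabla u)(y-x)\big]
&=2(\Delta u)(y-x)=-2\lambda^2u(y-x).
\end{align*}
The two contributions cancel. In particular, $D(x,\cdot)$ is smooth in $B$ by
elliptic regularity.

\emph{Second, $D(x,y)=0$ when $|x|=|y|$.} Since $k$ is antisymmetric in $x,y$ and
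$\nabla u$ is odd, $D(y,x)=-D(x,y)$. Since $u$ and $v$ are radial and $B$ is a
ball centered at the origin, $D(Qx,Qy)=D(x,y)$ for every orthogonal map $Q$. If
$|x|=|y|$, some reflection $Q$ exchanges $x$ and $y$, and so
$D(x,y)=D(y,x)=-D(x,y)$.

Now fix $x,y\in B$ with $|y|<|x|$. The function $D(x,\cdot)$ solves the Helmholtz
equation in the ball of radius $|x|$ about the origin and vanishes on its
boundary. Hence $D(x,y)=0$ unless $\lambda^2$ is a Dirichlet eigenvalue of
$-\Delta$ in that ball. There are only countably many eigenvalues, so by
continuity $D(x,y)=0$ for every $\lambda>0$. The case $|y|>|x|$ follows by
antisymmetry. This proves (\ref{key}).

\medskip
Although we have not needed it, the symmetry on which \cite{Kun} relies follows
in the same way. Let
\[
I(x,y)=\int_{\partial B}N(\lambda|y-z|)\,
\frac{\partial}{\partial\nn_z}J(\lambda|x-z|)\,ds(z).
\]
The difference $I(x,y)-I(y,x)$ is antisymmetric, orthogonally invariant and
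continuous in $\lambda$, and it solves the Helmholtz equation in $y\in B$. These
are the only properties of $D$ used above, so the difference vanishes.

\begin{thebibliography}{99}

\bibitem{FHR} D. Finch, M. Haltmeier and Rakesh, Inversion of spherical means and
the wave equation in even dimensions, \emph{SIAM J. Appl. Math.} \textbf{68}
(2007), 392--412.

\bibitem{FPR} D. Finch, S. K. Patch and Rakesh, Determining a function from its
mean values over a family of spheres, \emph{SIAM J. Math. Anal.} \textbf{35}
(2004), 1213--1240.

\bibitem{Hal} M. Haltmeier, Universal inversion formulas for recovering a
function from spherical means, \emph{SIAM J. Math. Anal.} \textbf{46} (2014),
214--232; arXiv:1206.3424.

\bibitem{Hal2} M. Haltmeier, Exact reconstruction formula for the spherical mean
Radon transform on ellipsoids, arXiv:1404.3935.

\bibitem{KK} P. Kuchment and L. Kunyansky, Mathematics of thermoacoustic
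tomography, \emph{European J. Appl. Math.} \textbf{19} (2008), 191--224;
arXiv:0704.0286.

\bibitem{Kun} L. Kunyansky, Explicit inversion formulas for the spherical mean
Radon transform, arXiv:math/0609341; journal version in \emph{Inverse Problems}
\textbf{23} (2007), 373--383.

\bibitem{McL} W. McLean, \emph{Strongly Elliptic Systems and Boundary Integral
Equations}, Cambridge University Press, 2000.

\bibitem{Nat} F. Natterer, Photo-acoustic inversion in convex domains,
\emph{Inverse Probl. Imaging} \textbf{6} (2012), 315--320.

\bibitem{Ng} L. V. Nguyen, A family of inversion formulas in thermoacoustic
tomography, \emph{Inverse Probl. Imaging} \textbf{3} (2009), 649--675;
arXiv:0902.2579.

\bibitem{Sal} Y. Salman, A symmetric integral identity for Bessel functions with
applications to integral geometry, arXiv:1708.02303.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on
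Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge University Press, 1944.

\bibitem{XW} M. Xu and L. V. Wang, Universal back-projection algorithm for
photoacoustic computed tomography, \emph{Phys. Rev. E} \textbf{71} (2005),
016706.

\end{thebibliography}

\end{document}
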